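\documentclass[oneside,10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\bar{\alpha}}
\newcommand{\ff}{\mathbf{f}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{On the ergodic theory of the nearest integer and Japanese Jacobi--Perron algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in every dimension the nearest integer Jacobi--Perron algorithm has a unique absolutely continuous invariant probability measure. This solves a problem left open by Berth\'e, Dajani, Kalle, Krawczyk, Kuru and Thevis. The measure is exact, its density is bounded above and below, and a Gauss--Kuzmin theorem holds with exponential rate. The same is true, uniformly in $\alpha$, when the remainders are taken in $[\alpha-1,\alpha)$ with $\frac{3-\sqrt5}{2}\le\alpha\le\frac{\sqrt5-1}{2}$, and the entropy is then H\"older continuous in $\alpha$. In the plane we deduce almost everywhere strong convergence for $\alpha$ close to $\frac12$. We also show that from dimension $5$ on the cylinders of the nearest integer algorithm have infinitely many images.
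\end{abstract}

\section{Introduction}

Let $d\ge2$ and $0<\alpha<1$. Write $[t]_\alpha=\lfloor t+1-\alpha\rfloor$ and $\{t\}_\alpha=t-[t]_\alpha$. This paper is about the maps defined almost everywhere on the cube $Q_\alpha=(\alpha-1,\alpha)^d$ by
\[
T_\alpha(x_1,\dots,x_d)=\left(\Big\{\frac{x_2}{x_1}\Big\}_\alpha,\dots,\Big\{\frac{x_d}{x_1}\Big\}_\alpha,\Big\{\frac1{x_1}\Big\}_\alpha\right).
\]
With $\alpha=1$ this formula gives the Jacobi--Perron algorithm, and with $\alpha=\frac12$ the \emph{nearest integer Jacobi--Perron algorithm}. For $d=1$ it gives the continued fractions of Tanaka and Ito \cite{TI} or, if $x_1$ is replaced by $|x_1|$, the Japanese continued fractions of Nakada \cite{Na}.

When $\alpha=1$ the cylinders have only finitely many images, and the metric theory of the algorithm rests on this fact \cite{Sc,Br}. There is an ergodic invariant probability equivalent to Lebesgue measure. Lagarias \cite{La} showed that the quality of almost all expansions is measured by $1-\chi_2/\chi_1$, where $\chi_1,\chi_2$ are its first two Lyapunov exponents; see also \cite{BST}.

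The case $\alpha=\frac12$ was taken up by Berth\'e, Dajani, Kalle, Krawczyk, Kuru and Thevis \cite{BDK}. They report simulations by Steiner which indicate that rounding to the nearest integer improves the approximations. To give these exponents a meaning one needs a finite ergodic absolutely continuous invariant measure. In \cite{BDK} a Markov partition is constructed for $d=2$ and a strategy for finding the measure is proposed, but its existence is left open.

We solve this problem for every $d$ and for an interval of parameters. Let $b_d$ be the positive root of $b^2+b^3+\dots+b^{d+1}=1$, and put
\[
\mathcal I_d=(1-b_d,b_d).
\]
We have $b_2=0.7548\ldots$, and $b_d$ decreases to $g=\frac{\sqrt5-1}{2}$. Thus $\mathcal I_d$ always contains $[g^2,g]$, and in particular $\frac12$.\bigskip

For these parameters an iterate of $T_\alpha$ is expanding. In dimension $d\ge2$, however, a piecewise expanding map need not have an invariant density \cite{Ts3,Bu2}. The general existence theorems \cite{Sa,Th,Li,Es} assume that the expansion dominates the number of cylinders which can meet at a point. This assumption has been removed for finitely many affine branches \cite{Ts1} and for finitely many analytic branches in the plane \cite{Bu1,Ts2}, but $T_\alpha$ belongs to neither class. Moreover, even on an interval, invariant densities may depend discontinuously on a parameter \cite{Ke}.

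We start from the way in which Luzzi and Marmi \cite{LM} proved that the entropy of Nakada's maps is continuous (see \cite{Ti} for a H\"older estimate). Some of their cylinders become arbitrarily short as $\alpha$ varies. They group these with their neighbours, and ask only that the \emph{sum} of the inverse derivatives over each group be less than $1$. This yields a Lasota--Yorke inequality which needs no Markov property and is uniform in $\alpha$.

In dimension $d$ we take as a group all the cylinders which come close to one hyperplane. Such a group cannot be listed by hand, and we bound its weight by an entropy argument. Counting cylinders with the weight of their inverse Jacobian goes back to Buzzi and Tsujii \cite{Bu1,Ts1,Ts2}, and our estimate is a uniform form of the condition of small boundary pressure in \cite{BPS}.\bigskip

The paper is organized as follows. In \S\,\ref{densities} we construct the invariant densities, and prove exponential mixing and continuity in $\alpha$. In \S\,\ref{approx} we draw the consequences for rational approximations. In \S\,\ref{images} we show that for $d\ge5$ the nearest integer algorithm has no finite Markov structure. Two elementary proofs are postponed to the Appendix. We make no claim about $\alpha\notin\mathcal I_d$, nor about the sign of $\chi_2$ when $d\ge3$.

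\section{Existence and continuity of the invariant densities}\label{densities}

Let $m$ be Lebesgue measure and $P_\alpha$ the Perron--Frobenius operator of $T_\alpha$. Functions on $Q_\alpha$ are extended by zero to $\R^d$. Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge2$, and let $\alpha,\alpha'$ range over a compact subset of $\mathcal I_d$. There are $C>0$ and $\theta<1$ with the following properties.
\begin{enumerate}
\item[(i)] $T_\alpha$ has a unique absolutely continuous invariant probability measure $\mu_\alpha=\rho_\alpha m$. It is exact, $C^{-1}\le\rho_\alpha\le C$ on $Q_\alpha$, and $\Var\rho_\alpha\le C$.
\item[(ii)] For every Lipschitz function $\varphi$ on $Q_\alpha$ and every $n\ge0$,
\[
\Big\|P_\alpha^n\varphi-\rho_\alpha\int\varphi\,dm\Big\|_\infty\le C\theta^n\big(\sup|\varphi|+\operatorname{Lip}\varphi\big).
\]
\item[(iii)] The entropy of $\mu_\alpha$ is $h(\alpha)=-(d+1)\int\log|x_1|\,d\mu_\alpha$. If $0<\delta=|\alpha-\alpha'|\le\frac12$, then
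\[
\|\rho_\alpha-\rho_{\alpha'}\|_1\le C\delta|\log\delta|,\qquad |h(\alpha)-h(\alpha')|\le C\delta|\log\delta|^2 .
\]
\end{enumerate}
\end{theorem}

We write densities as sums of regular functions carried by convex sets, and prove a uniform Lasota--Yorke inequality for such sums (Proposition \ref{LY}). It shows that half of the mass is carried by sets of definite size. These sets contain full cylinders, and a coupling argument then gives (i) and (ii). Part (iii) follows from the uniformity of (ii).

\subsection{Notations}

Fix $b\in(\frac12,b_d)$ such that the parameters under consideration lie in $(1-b,b)$, and put
\[
\mathcal Q=[-b,b]^d,\qquad \kappa=b^2+\dots+b^{d+1}<1 .
\]
All the cubes $Q_\alpha$ are contained in $\mathcal Q$.

\subsubsection{Digits}
For $a\in\Z^d$ define the mutually inverse projective maps
\begin{align*}
T_a(x)&=\frac{(x_2,\dots,x_d,1)}{x_1}-a,\\
V_a(y)&=\frac{(1,\,a_1+y_1,\dots,a_{d-1}+y_{d-1})}{a_d+y_d},
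\end{align*}
and the matrix $A_a\in GL(d+1,\Z)$ given by
\[
A_a(v_0,\dots,v_d)=(a_dv_0+v_d,\ v_0,\ a_1v_0+v_1,\dots,a_{d-1}v_0+v_{d-1}).
\]
None of these depends on $\alpha$. We call $a$ a \emph{digit} if $T_ax\in\mathcal Q$ for some $x\in\mathcal Q$, and denote the set of digits by $\mathcal A$. For such $a$ and $x$, the integer $a_d$ is nonzero and has the sign of $x_1$, and
\begin{equation}\label{digits}
\tfrac12|a_d|\le|x_1|^{-1}\le2|a_d|,\qquad |a_j|\le|a_d|+2 .
\end{equation}

\subsubsection{Words and cylinders}
Let $w=w_1\cdots w_n\in\mathcal A^n$. A point $x$ \emph{follows} $w$ if the points $x^{(0)}=x$ and $x^{(i)}=T_{w_i}x^{(i-1)}$, $1\le i\le n$, are defined and belong to $\mathcal Q$. Put
\[
T_w=T_{w_n}\circ\dots\circ T_{w_1},\quad V_w=T_w^{-1},\quad A_w=A_{w_1}\cdots A_{w_n},\quad \pi_n=x_1^{(0)}\cdots x_1^{(n-1)} .
\]
Then $A_w(1,x^{(n)})=(1,x)/\pi_n$ and $|\det DV_w(x^{(n)})|=|\pi_n|^{d+1}$.

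The \emph{weight} $J_w$ is the supremum of $|\pi_n|^{d+1}$ over the points which follow $w$ (zero if there are none). Clearly $J_{uw}\le J_uJ_w$. By (\ref{digits}) there are $O(k^{d-1})$ digits with $|a_d|=k$, each of weight comparable to $k^{-d-1}$. Hence
\begin{equation}\label{sum}
S=\sum_{a\in\mathcal A}J_a\le\sum_{a\in\mathcal A}J_a|a_d|^{1/2}<\infty .
\end{equation}

The \emph{cylinder} $Z_w^\alpha$ is the set of points with $x^{(i)}\in Q_\alpha$ for $0\le i\le n$. The cylinders of rank $n$ are open and disjoint, they cover $Q_\alpha$ up to a null set, and $T_\alpha^n=T_w$ on $Z^\alpha_w$. Since $x_1$ has constant sign on a cylinder of rank $1$, an induction shows that $Z_w^\alpha$ is convex and that $T_w$ maps its convex subsets to convex sets. The cylinder is \emph{full} if $T_wZ_w^\alpha=Q_\alpha$.

The next two statements are proved in the Appendix.

\begin{proposition}[Contraction and bounded distortion]\label{distortion}
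There are $C_0\ge1$ and $\lambda<1$ such that, if $x$ follows $w\in\mathcal A^n$ and $y=T_wx$, then $\|DV_w(y)\|\le C_0\lambda^n$ and
\begin{equation}\label{proj}
V_w(y+h)=x+\frac{DV_w(y)h}{1+\phi(h)},
\end{equation}
where $\phi$ is a linear form of norm at most $C_0$. On the set of all such $y$, the map $V_w$ is $C_0\lambda^n$-Lipschitz and $\log|\det DV_w|$ is $C_0$-Lipschitz.
\end{proposition}

In particular $|\pi_n|^{d+1}$ is comparable to $J_w$ at every point which follows $w$.

\begin{lemma}[Full cylinders]\label{full}
Let $\ba\in(1-b,b)$, $\eta>0$ and $N\ge1$. There are a multiple $N'$ of $N$ and a finite set of words of length $N'$ with the following property. For $\alpha$ close to $\ba$ their cylinders are full, and every ball of radius $\eta$ in $Q_\alpha$ contains one of these cylinders.
\end{lemma}

\subsubsection{The Perron--Frobenius operator on families}
A \emph{piece} is a pair $(D,f)$, where $D\subset Q_\alpha$ is a nonempty open convex set, $f:D\to(0,\infty)$, and $\log f$ is $4C_0$-Lipschitz. Thus $\sup f\le e^{4C_0\sqrt d}\inf f$. A \emph{family} $\ff$ is a countable collection of pieces $(D_i,f_i)$, possibly overlapping, such that
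\[
\|\ff\|=\sum_i\sup f_i<\infty .
\]
Its \emph{sum} is $f=\sum_if_i1_{D_i}$, and its \emph{mass} is $|\ff|=\int f\,dm$. A convex subset of $Q_\alpha$ has perimeter at most $2d$, so
\begin{equation}\label{var}
\|f\|_\infty\le\|\ff\|,\qquad \Var f\le(4C_0+2d)\|\ff\| .
\end{equation}

Suppose that $C_0\lambda^n\le\frac14$. We define $P_\alpha^n\ff$ as the family of all nonempty pieces
\[
\Big(T_w(D_i\cap Z_w^\alpha),\ (f_i\circ V_w)\,|\det DV_w|\Big),\qquad w\in\mathcal A^n .
\]
By Proposition \ref{distortion}, the logarithms of these functions are even $2C_0$-Lipschitz. The sum of $P_\alpha^n\ff$ is $P^n_\alpha f$, its mass is $|\ff|$, and $\|P_\alpha^n\ff\|\le S^n\|\ff\|$. Note also that $P_\alpha$ has norm at most $S$ on $L^\infty$.

\subsection{A uniform Lasota--Yorke inequality}

From now on $\ba\in(1-b,b)$ is fixed.

\begin{proposition}\label{LY}
There are $N\ge1$ with $C_0\lambda^N\le\frac14$, a constant $K_0\ge1$ and a neighbourhood $U$ of $\ba$ such that, for all $\alpha\in U$, all families $\ff$ and all $k\ge1$,
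\[
\|P_\alpha^{kN}\ff\|\le2^{-k}\|\ff\|+2K_0|\ff| .
\]
\end{proposition}

The proposition rests on the following bound for the weight of a group of cylinders.

\begin{lemma}[Cylinders close to a hyperplane]\label{key}
For every sufficiently large $N$ there is a neighbourhood $U$ of $\ba$ such that, for all $\alpha\in U$ and all affine hyperplanes $H\subset\R^d$,
\[
\sum\big\{J_w:\ w\in\mathcal A^N,\ Z_w^\alpha\ne\varnothing,\ \dist(Z^\alpha_w,H)<\lambda^N\big\}\le\tfrac12 .
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Proposition \ref{LY}}]
Take $N$ and $U$ from Lemma \ref{key}, with $C_0\lambda^N\le\frac14$. A piece $(D,f)$ contributes to $\|P_\alpha^N\ff\|$ at most
\[
\sup f\cdot\sum\{J_w:\ w\in\mathcal A^N,\ Z_w^\alpha\cap D\ne\varnothing\}.
\]
If the width of $D$ is at most $\lambda^N$, this is at most $\frac12\sup f$ by the lemma. Otherwise the convex set $D$ contains a ball of radius $c_d\lambda^N$, with $c_d>0$ depending only on $d$. The contribution is then at most $S^N\sup f\le K_0\int_Df\,dm$, where $K_0$ does not depend on $\alpha$. Hence $\|P_\alpha^N\ff\|\le\frac12\|\ff\|+K_0|\ff|$, and it suffices to iterate.
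\end{proof}

\subsection{Proof of Lemma \ref{key}}

If a point determined the digits of all the nearby cylinders, the lemma would follow by comparing volumes. This fails along orbits which keep returning to the discontinuities. We therefore attach to a point the directions from which it is approached, and compare volumes for these enlarged data.

\subsubsection{Marked points}
A \emph{type} consists of a chain of affine subspaces $F_1\subsetneq\dots\subsetneq F_r=\R^d$, an index $k\in\{1,\dots,r\}$ and a sign $s=\pm1$. Let $W_j$ be the direction of $F_j$. For $j\ge2$ we identify $W_j/W_{j-1}$ with the orthogonal complement $W_j\ominus W_{j-1}$.

A \emph{marked point} of this type is a point $x\in F_1$ together with unit vectors $z_j\in W_j/W_{j-1}$, $2\le j\le r$. If an affine function $f$ vanishes on $F_{j-1}$, we write $f(z_j)$ for the value of its linear part on $z_j$. Any point can be given the \emph{trivial marking} $r=k=s=1$.

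A digit $a$ acts on the marked points with $x_1\ne0$. It sends $x$ to $T_ax$, the subspace $F_j$ to the affine span $F'_j$ of its image, and $z_j$ to the normalized class of $DT_a(x)z_j$. It leaves $k$ and $s$ unchanged. For every affine function $f$ we have
\begin{equation}\label{pull}
f\circ T_a=\tilde f/x_1
\end{equation}
with $\tilde f$ affine. If $f$ vanishes on $F_{j-1}'$, this gives
\begin{equation}\label{ray}
f(DT_a(x)z_j)=\tilde f(z_j)/x_1 .
\end{equation}
So the new unit vectors depend on $x\in F_1$ only through the sign of $x_1$.

We next define a \emph{rule} which assigns a vector $a\in\Z^d$ to each marked point with $x_1\ne0$. Put $x_{d+1}=1$ and $t_j=x_{j+1}/x_1$. If $t_j-\ba\notin\Z$, let $a_j=[t_j]_{\ba}$. If $t_j-\ba=e\in\Z$, we say that there is a \emph{tie}, and consider the nonzero affine function
\begin{equation}\label{tie}
f(x')=\sign(x_1)\big(x'_{j+1}-(\ba+e)x'_1\big).
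\end{equation}
Let $i$ be the least index such that $f$ does not vanish identically on $F_i$. We set $a_j=e+1$ if $2\le i\le k$ and $f(z_i)>0$, or if $i>k$ and $s=-1$. In all other cases we set $a_j=e$.

A marked point is \emph{$\delta$-safe for $a$} if the rule gives $a$ at every marked point $(x',z'_2,\dots,z'_r)$ of the same type with $|x'-x|<\delta$ and $|z_j'-z_j|<\delta$ for all $j$. Suppose that a marked point follows $w\in\mathcal A^n$. A time $0\le i<n$ is \emph{$\delta$-unsafe} if the image of the marked point under $w_1\cdots w_i$ is not $\delta$-safe for $w_{i+1}$.

\begin{lemma}[Comparison of volumes]\label{volume}
Let $0<\delta,\varepsilon<\frac12$, fix a type, and let $\mathcal W\subset\mathcal A^n$. Suppose that each $w\in\mathcal W$ is followed by a marked point $(x,z_2,\dots,z_r)$ of this type with at most $\varepsilon n$ $\delta$-unsafe times, and put $p_w=x+z_2+\dots+z_r\in\R^d$. Then
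\[
\sum_{w\in\mathcal W}J_w\le C_\delta\,e^{\gamma(\varepsilon)n}\,m\Big(\bigcup_{w\in\mathcal W}B(p_w,\lambda^n)\Big),
\]
where $C_\delta$ depends only on $d,b,\delta$, and $\gamma(\varepsilon)\to0$ as $\varepsilon\to0$, independently of $\delta$.
\end{lemma}

\begin{proof}
Let $w\in\mathcal W$ and $y=T_wx$. The derivative $DV_w(y)$ is block triangular with respect to the splittings
\[
\R^d=W_1\oplus(W_2\ominus W_1)\oplus\dots\oplus(W_r\ominus W_{r-1})
\]
at times $n$ and $0$. Its block diagonal part $\Delta_w$ has the same determinant, and norm at most $C_0\lambda^n$. For a small $c>0$, depending only on $d$ and $b$, put
\[
\mathcal E_w=p_w+\Delta_wB(0,c\delta).
\]
This ellipsoid lies in $B(p_w,\lambda^n)$ and has volume at least $J_w/C_\delta$. It remains to bound the number of ellipsoids which contain a given point $p'$.

Write $p'=x'+z'_2+\dots+z'_r$ with $x'\in F_1$ and $z_j'\in W_j\ominus W_{j-1}$. This decomposition does not depend on $w$. Suppose that $p'=p_w+\Delta_wh$ with $|h|<c\delta$, and let $h_1,\dots,h_r$ be the components of $h$. By (\ref{proj}),
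\[
x'=x+DV_w(y)h_1=V_w(y+h'),\qquad h'=\frac{h_1}{1-\phi(h_1)} .
\]
Apply Proposition \ref{distortion} to the suffixes of $w$. For $c$ small, the orbit $x'^{(i)}$ of $x'$ under $w$ satisfies $|x'^{(i)}-x^{(i)}|\le4C_0c\delta$. It therefore stays in $(-1,1)^d$. For $i<n$, it follows that $x_1'^{(i)}$ has the sign of the last entry of $w_{i+1}$, as does $x_1^{(i)}$.

Now push $z_j$ and $z_j'$ forward to time $i$, in the quotient spaces, using the derivative along the orbit of $x$. The image of $z_j$ has norm at least $1/C_0$. The difference of the two images is the pull-back of $h_j$ from time $n$, and has norm at most $C_0c\delta$. By (\ref{ray}), the derivative along the orbit of $x'$ gives the same unit vectors.

Thus $p'$ defines a marked point whose orbit under $w$ stays $\delta$-close to the given marked orbit, provided $c$ is small. At a safe time $i$, the rule then determines $w_{i+1}$ from $p'$ and $w_1\cdots w_i$. At an unsafe time there are at most $2^d$ choices, because $x'^{(i+1)}\in(-1,1)^d$. Hence $p'$ lies in at most
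\[
\sum_{j\le\varepsilon n}\binom nj2^{dj}\le e^{\gamma(\varepsilon)n}
\]
ellipsoids.
\end{proof}

\subsubsection{Limits of orbits as $\alpha\to\ba$}
Let $E$ be the space of affine functions on $\R^d$ with coefficients in the countable field $\mathbb Q(\ba)$. Let $\tau(\alpha,x)=\alpha-\ba$ and $\mathcal F=(E\setminus\{0\})\cup\{\tau\}$.

Call $(\alpha,x)$ \emph{generic} if $x$ lies in a cylinder of $T_\alpha$ of every rank and no function of $\mathcal F$ vanishes at $(\alpha,x)$. For $\alpha\ne\ba$ this holds for almost every $x\in Q_\alpha$. To a generic pair we associate its sequence of digits, $\alpha$, $x$, and all the ratios $f/|f'|$ with $f,f'\in\mathcal F$. This is a point
\[
\Phi(\alpha,x)\in\mathcal A^{\mathbb N}\times[1-b,b]\times\mathcal Q\times[-\infty,\infty]^{\mathcal F\times\mathcal F}.
\]
Let $X$ be the closure of the range of $\Phi$. It is a Polish space.

The correspondence $f\mapsto\tilde f$ in (\ref{pull}) is a bijection of $E$. So each ratio at $(\alpha,T_\alpha x)$ is a ratio at $(\alpha,x)$ multiplied by $\pm1$ or by $\pm|x_1|^{\pm1}$. Once the first digit is fixed, $x_1$ has constant sign and is bounded away from $0$. Hence $\Phi(\alpha,x)\mapsto\Phi(\alpha,T_\alpha x)$ extends to a continuous map $\sigma:X\to X$. The $x$-coordinate of a point of $X$ follows every initial segment of its digits. We denote by $X_0$ the closed invariant set $\{\alpha=\ba\}$.

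Each $\xi\in X_0$ determines a marked point, as follows. Choose generic pairs whose images converge to $\xi$. Along this sequence the relations $f=O(f')$ and $f=o(f')$ depend only on $\xi$, and any two elements of $\mathcal F$ are comparable. The sets $\{f\in E:f=O(f')\}$ are $\mathbb Q(\ba)$-subspaces. We thus obtain a chain
\[
E=E_1\supsetneq E_2\supsetneq\dots\supsetneq E_{r+1}=\{0\},
\]
in which $E_j\setminus E_{j+1}$ consists of the functions of one order of magnitude. Here $E_2=\{f\in E:f(x)=0\}$.

Let $F_j$ be the set of common zeros of $E_{j+1}$, and choose $f_j\in E_j\setminus E_{j+1}$. For $j\ge2$, the map $f\mapsto\lim f/|f_j|$ is $\mathbb Q(\ba)$-linear on $E_j$, with kernel $E_{j+1}$. Elements of $E$ which are independent over $\mathbb Q(\ba)$ are independent over $\R$. So this map is a positive multiple of $f\mapsto f(z_j)$, for a unique unit vector $z_j\in W_j/W_{j-1}$. Finally, let $k$ be the largest $j$ with $\tau=O(f_j)$, and let $s=\lim\tau/|\tau|$.

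This marked point is a Borel function of $\xi$, and only countably many types occur. By (\ref{pull}) and (\ref{ray}), the marked point of $\sigma\xi$ is the image of that of $\xi$ under the first digit. In particular $r$ is $\sigma$-invariant.

\begin{lemma}\label{safe}
For every $\sigma$-invariant probability on $X_0$, the marked point of almost every $\xi$ is $\delta$-safe for the first digit of $\xi$, for some $\delta=\delta(\xi)>0$.
\end{lemma}

\begin{proof}
Consider first the invariant set on which $\tau$ and $f_k$ have the same order. Since $\tau\to0$, we have $k\ge2$ there. Define a nonzero $\zeta(\xi)\in W_k/W_{k-1}$ by $f(\zeta)=\lim f/|\tau|$ for $f\in E_k$. The dynamics does not change $\tau$, so (\ref{ray}) gives $\zeta(\sigma\xi)=DT_a(x)\zeta(\xi)$. By Proposition \ref{distortion}, $|\zeta(\sigma^n\xi)|\to\infty$. By Poincar\'e recurrence, this set is null.

Outside it, $\tau=o(f_j)$ for $j\le k$ and $f_j=o(\tau)$ for $j>k$. If there is no tie in the $j$th coordinate, the rule gives the correct $a_j$, and it gives the same value at nearby points.

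Suppose that there is a tie. The function $f$ of (\ref{tie}) then belongs to $E_i\setminus E_{i+1}$, where $i\ge2$ is the index used in the rule. Along the approximating sequence,
\[
t_j-\alpha-e=f/|x_1|-\tau .
\]
Eventually this has the sign of $f(z_i)$ if $i\le k$, and the sign $-s$ if $i>k$. So the rule is again correct. Since $f$ vanishes on all of $F_1$ and $f(z_i)\ne0$, it gives the same value at nearby marked points of the same type.
\end{proof}

For an invariant probability $\nu$ on $X$ put $\Lambda(\nu)=-(d+1)\int\log|x_1|\,d\nu$. If $\Lambda(\nu)<\infty$, the first digit has finite entropy by (\ref{digits}). We then denote by $h(\nu)$ the entropy rate of the process of digits.

\begin{lemma}[Entropy gap]\label{gap}
Let $\nu$ be an ergodic probability on $X_0$ with $\Lambda(\nu)<\infty$. Then $h(\nu)\le\Lambda(\nu)$. If $r\ge2$ almost everywhere, then $h(\nu)\le\Lambda(\nu)+\log\lambda$.
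\end{lemma}

\begin{proof}
Given $\varepsilon$, use Lemma \ref{safe} to choose $\delta$ such that the points which are not $\delta$-safe have measure less than $\varepsilon$. There are countably many types. By the theorems of Birkhoff, Shannon--McMillan--Breiman and Egorov, we can therefore find a set $Y$ of positive measure and of constant type with the following property. For large $n$, each $\xi\in Y$ has at most $\varepsilon n$ $\delta$-unsafe times before $n$, and the word $w$ of its first $n$ digits satisfies
\[
J_w\ge e^{-n(\Lambda(\nu)+\varepsilon)},\qquad \nu[w]\le e^{-n(h(\nu)-\varepsilon)} .
\]
These words have total weight at least $\nu(Y)e^{n(h(\nu)-\Lambda(\nu)-2\varepsilon)}$.

Apply Lemma \ref{volume}. The points $p_w$ lie in a bounded set, so the volume occurring there is $O(1)$. If $r\ge2$ they also lie on the fixed hypersurface $\{p:\dist(p,F_{r-1})=1\}$, and the volume is $O(\lambda^n)$. Let $n\to\infty$ and then $\varepsilon\to0$.
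\end{proof}

\subsubsection{Conclusion of the proof}
Suppose that Lemma \ref{key} is false. For infinitely many $n$ we can then find parameters $\alpha_n\to\ba$, hyperplanes $H_n$, finite sets $\mathcal W_n\subset\mathcal A^n$ and points $x_w\in Z_w^{\alpha_n}$ such that
\[
\sum_{w\in\mathcal W_n}J_w>\tfrac12,\qquad \dist(x_w,H_n)<\lambda^n\quad(w\in\mathcal W_n).
\]
These conditions are open, so we may assume that the pairs $(\alpha_n,x_w)$ are generic. Let $\mathbb P_n$ be the probability on $\mathcal W_n$ proportional to $J_w$. As in Misiurewicz's proof of the variational principle \cite{Mi}, consider
\[
\nu_n=\frac1n\sum_{i=0}^{n-1}\ \sum_{w\in\mathcal W_n}\mathbb P_n(w)\,\delta_{\sigma^i\Phi(\alpha_n,x_w)} .
\]

\emph{The measures $\nu_n$ accumulate on an invariant probability $\nu$ on $X_0$ with $\Lambda(\nu)\le h(\nu)<\infty$.} Let $\beta(a)=J_a/S$, and put $\psi=\log(|x_1|^{d+1}/\beta(a))$, where $a$ is the first digit. This is a bounded continuous function on $X$. Denote relative entropy by $D(\cdot\|\cdot)$. Bounded distortion gives
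\[
D(\mathbb P_n\|\beta^{\otimes n})\le n\int\psi\,d\nu_n+O(1).
\]

Let $\nu_n^{l}$ be the average of the laws under $\mathbb P_n$ of the $n-l+1$ subwords of length $l$. These subwords fall into $l$ classes of pairwise disjoint ones. Relative entropy with respect to a product measure is superadditive and convex, so
\begin{equation}\label{rel}
\frac{n-l+1}{l}\,D(\nu_n^l\|\beta^{\otimes l})\le n\int\psi\,d\nu_n+O(1).
\end{equation}
For $l=1$ this shows that the laws of the first digit under $\nu_n$ are tight. The law of the $j$th digit is within $j/n$ of that of the first, and the remaining coordinates of $X$ lie in a compact space. Hence a subsequence of $(\nu_n)$ converges weakly to a probability $\nu$, which is invariant and carried by $X_0$.

Let $\nu^l$ be the law of the first $l$ digits under $\nu$. By (\ref{rel}) and lower semicontinuity,
\[
D(\nu^l\|\beta^{\otimes l})\le l\int\psi\,d\nu .
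\]
By (\ref{sum}) and the variational inequality for relative entropy,
\[
\tfrac12\int\log|a_d|\,d\nu\le D(\nu^1\|\beta)+\log\sum_a\beta(a)|a_d|^{1/2}<\infty .
\]
Thus $\Lambda(\nu)$ is finite. The previous inequality now says that the Shannon entropy of $\nu^l$ is at least $l\Lambda(\nu)$, which proves the claim.\smallskip

\emph{Few times are unsafe for the trivial marking.} Both $h$ and $\Lambda$ are integrals over the ergodic components. By Lemma \ref{gap}, we must have $r=1$ $\nu$-almost everywhere.

For $\xi\in X$ with first digit $a$, let $\delta_0(\xi)$ be the distance from $x$ to the complement of the open set $\{x':x'_1\ne0,\ T_ax'\in Q_{\ba}\}$. The function $\delta_0$ is continuous. If $\delta_0(\xi)>\delta$, then $x$ with the trivial marking is $\delta$-safe for $a$. On $X_0\cap\{r=1\}$ we have $\delta_0>0$, because $T_ax$ lies in the closure of $Q_{\ba}$ and no nonzero element of $E$ vanishes at $x$.

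Fix $\varepsilon$ with $e^{\gamma(\varepsilon)}\lambda<1$, and then $\delta$ with $\nu\{\delta_0\le\delta\}<\varepsilon/2$. This set is closed, so $\nu_n\{\delta_0\le\delta\}<\varepsilon/2$ for large $n$ in the subsequence. By Markov's inequality, the words $w\in\mathcal W_n$ for which $x_w$ has at most $\varepsilon n$ $\delta$-unsafe times have total weight at least $\frac14$.

For these words $p_w=x_w$ lies in $\mathcal Q$, within $\lambda^n$ of $H_n$. Lemma \ref{volume} gives
\[
\tfrac14\le C'_\delta\,e^{\gamma(\varepsilon)n}\lambda^n,
\]
which is false for large $n$. This proves Lemma \ref{key}.\qed

\subsection{Convergence to the invariant density}

The argument below is a simple form of the coupling of standard families; see \cite[Chapter 7]{CM}.

\begin{proof}[\textbf{Proof of Theorem \ref{main} (i) and (ii)}]
By compactness it is enough to work in a neighbourhood of $\ba$. Take $N$ and $K_0$ from Proposition \ref{LY} and put $K=8K_0$. Let $\mathcal K$ be the set of families with $|\ff|=1$ and $\|\ff\|\le K$. Apply Lemma \ref{full} with $\eta=1/(4dK)$. For $\ff\in\mathcal K$ we have $\|P_\alpha^{N'}\ff\|\le\frac34K$.

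The pieces of $\ff$ with $m(D)\le1/(2K)$ carry mass at most $\frac12$. Each of the others contains a ball of radius $\eta$, because the volume of a convex set is at most its inradius times its perimeter. It therefore contains a full cylinder from the finite list of Lemma \ref{full}. This cylinder produces a piece $(Q_\alpha,\hat f_i)$ of $P_\alpha^{N'}\ff$ with
\[
\inf\hat f_i\ge c\sup f_i\ge c\int_{D_i}f_i\,dm,
\]
where $c\in(0,1]$ is independent of $\alpha$ and $\ff$.

Subtract from each $\hat f_i$ a constant between $0$ and $\frac12\inf\hat f_i$, in such a way that the constants add up to $c'=c/4$. This at most doubles the Lipschitz constant of the logarithm, so we still have pieces. Since $1-c'\ge\frac34$, we obtain
\begin{equation}\label{doeblin}
P_\alpha^{N'}f=c'+(1-c')f',
\end{equation}
where $f'$ is again the sum of a family in $\mathcal K$.

By (\ref{doeblin}) and (\ref{var}), any two sums $f,f^*$ of families in $\mathcal K$ satisfy
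\[
\|P_\alpha^{kN'}(f-f^*)\|_\infty\le K(1-c')^k .
\]
The functions $P_\alpha^{jN'}1$ are such sums. Hence they converge in $L^\infty$ to a density $\rho_\alpha$, and $\|P_\alpha^{kN'}f-\rho_\alpha\|_\infty\le K(1-c')^k$. We have $c'\le\rho_\alpha\le K$. By (\ref{var}) and the lower semicontinuity of the variation, $\Var\rho_\alpha\le(4C_0+2d)K$.

A family with $\|\ff\|\le1$ can be completed to an element of $\mathcal K$ by adding a constant piece. So for every family
\[
\big\|P_\alpha^{kN'}f-|\ff|\,\rho_\alpha\big\|_\infty\le2K(1-c')^k\|\ff\| .
\]
Take $f=P_\alpha^{N'+1}1$ and let $k\to\infty$. As $P_\alpha$ is bounded on $L^\infty$, we get $P_\alpha\rho_\alpha=\rho_\alpha$. It follows that
\[
\big\|P_\alpha^nf-|\ff|\,\rho_\alpha\big\|_\infty\le C\theta^n\|\ff\|\qquad(n\ge0).
\]
A real Lipschitz function $\varphi\ne0$ becomes a piece on adding the constant $2\sup|\varphi|+\operatorname{Lip}\varphi$. This proves (ii).

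By density, $P_\alpha^n\varphi\to\rho_\alpha\int\varphi\,dm$ in $L^1$ for every $\varphi\in L^1(Q_\alpha)$. This gives uniqueness, and exactness follows from Lin's criterion \cite{Lin}.
\end{proof}

\subsection{Continuity of the densities and of the entropy}

\begin{proof}[\textbf{Proof of Theorem \ref{main} (iii)}]
The cylinders of rank $1$ form a partition which is generating, by Proposition \ref{distortion}, and has finite entropy, by (i) and (\ref{digits}). Since $\log\rho_\alpha$ is bounded, Rohlin's formula gives
\[
h(\alpha)=\int\log|\det DT_\alpha|\,d\mu_\alpha=-(d+1)\int\log|x_1|\,d\mu_\alpha .
\]

Let $G$ be the set of points with $T_\alpha^ix\in Q_\alpha\cap Q_{\alpha'}$ for $0\le i\le n$. On $G$ the first $n$ iterates of $T_\alpha$ and $T_{\alpha'}$ coincide. By (i) and (ii) the functions $P^i_\alpha1$ are uniformly bounded, and $m(Q_\alpha\setminus Q_{\alpha'})\le d\delta$. So $1-m(G)\le C(n+1)\delta$, and
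\[
\|\rho_\alpha-\rho_{\alpha'}\|_1\le2C\theta^n+\|P_\alpha^n1-P^n_{\alpha'}1\|_1\le2C\theta^n+2C(n+1)\delta .
\]
Choosing $n$ minimal with $\theta^n\le\delta$ gives the first estimate. For the second, split the integral of $(\rho_\alpha-\rho_{\alpha'})\log|x_1|$ at $|x_1|=\delta$. The outer part is at most $|\log\delta|\,\|\rho_\alpha-\rho_{\alpha'}\|_1$. The inner part is $O(\delta|\log\delta|)$, because the densities are bounded.
\end{proof}

\section{Quality of the approximations}\label{approx}

Let $w$ consist of the first $n$ digits of $x$, and let $(q_n,p_n)\in\Z\times\Z^d$ be the first column of $A_w$. The vectors $p_n/q_n$ are the \emph{convergents} of $x$. By Theorem \ref{main} and (\ref{digits}), the functions $\log\|A_a^{\pm1}\|$ of the first digit are $\mu_\alpha$-integrable. So the cocycle $\ell\mapsto\ell A_a$ on row vectors has Lyapunov exponents $\chi_1\ge\dots\ge\chi_{d+1}$, which are the same for almost all $x$.

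\begin{theorem}\label{exponents}
Let $d\ge2$ and $\alpha\in\mathcal I_d$. Then $\chi_1=h(\alpha)/(d+1)>\chi_2$, and almost everywhere
\[
\limsup_{n\to\infty}\frac1n\log|q_nx-p_n|=\chi_2 .
\]
For $\alpha$ in a neighbourhood of $\frac12$ we also have, almost everywhere,
\[
\lim_{n\to\infty}\frac{\log|q_n|}n=\chi_1,\qquad \liminf_{n\to\infty}\frac{-\log|x-p_n/q_n|}{\log|q_n|}=1-\frac{\chi_2}{\chi_1} .
\]
If $d=2$ and $\alpha$ is close enough to $\frac12$, then $\chi_2<0$, so the algorithm is strongly convergent almost everywhere.
\end{theorem}

We first record an identity, valid whenever $x$ follows $w$. A row vector $\ell=(\ell_0,\dots,\ell_d)$ is transformed according to
\begin{equation}\label{row}
\ell A_a=\Big(\ell_1+\sum_{j<d}a_j\ell_{j+1}+a_d\ell_0,\ \ell_2,\dots,\ell_d,\ \ell_0\Big).
\end{equation}
So there is a sequence $(u_i)_{i\ge-d}$ such that $\ell A_{w_1\cdots w_i}=(u_i,u_{i-d},\dots,u_{i-1})$. Evaluating on $(1,x^{(i)})$ gives
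\begin{equation}\label{rec}
u_i+\sum_{j=1}^dx^{(i)}_{d+1-j}\,u_{i-j}=\frac{\ell(1,x)}{\pi_i}.
\end{equation}
Put $\pi_i=b^i$ for $i\le0$, and $U_i=\pi_iu_i$. Since $|\pi_i/\pi_{i-j}|\le b^j$, we obtain
\begin{equation}\label{U}
|U_i-\ell(1,x)|\le\kappa\max_{1\le j\le d}|U_{i-j}| .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{exponents}}]
The rows with $\ell(1,x)=0$ form an invariant subbundle of codimension one. On the quotient the cocycle is multiplication by $1/x_1$, whose exponent is $h(\alpha)/(d+1)$. On the subbundle $U_n$ decays exponentially by (\ref{U}), so all the exponents there are strictly smaller. The subbundle is spanned by the rows $(x_j,-e_j)$, where $e_j$ is the $j$th unit vector. For these rows $u_n$ is the $j$th coordinate of $q_nx-p_n$. This proves the first assertions.

For $\alpha$ near $\frac12$ we can choose $b$ so that $\kappa<\frac12$. With $\ell=(1,0,\dots,0)$ we have $u_n=q_n$, and (\ref{U}) gives $|\pi_nq_n-1|\le\kappa/(1-\kappa)<1$. So $|q_n|$ is comparable to $1/|\pi_n|$, and the two limits follow.

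Finally let $d=2$. Put $R(x)=|x_1|+|x_2|$ and
\[
G_\alpha=\max\big\{\tfrac12,\ R,\ (R\circ T_\alpha)\max(1,R)\big\}.
\]
If $\ell(1,x)=0$, two applications of (\ref{rec}) give
\[
\max(|u_{n+2}|,|u_{n+1}|)\le G_\alpha(x^{(n+1)})\max(|u_n|,|u_{n-1}|).
\]
As $T_\alpha^2$ is ergodic, $\chi_2\le\frac12\int\log G_\alpha\,d\mu_\alpha$. The functions $\log G_\alpha$ are uniformly bounded. As $\alpha\to\frac12$ they converge almost everywhere on $Q_{1/2}$ to $\log G_{1/2}$, which is negative because $R<1$ there. By Theorem \ref{main} (iii), the integral is negative for $\alpha$ near $\frac12$.
\end{proof}

\section{Images of the cylinders for $\alpha=\frac12$}\label{images}

The classical approach requires the images of all cylinders to be unions of elements of one finite partition. For the nearest integer algorithm this is impossible in high dimension.

\begin{proposition}
If $d\ge5$, there are infinitely many distinct sets $T_wZ_w^{1/2}$.
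\end{proposition}

\begin{proof}
Let $u_n=0$ for $n<-2$, and let $u_{-2},u_{-1},u_0,\dots$ be the sequence
\[
-2,\ 1,\ 1,\ 1,\ 2,\ 2,\ 2,\ 3,\ 4,\ 5,\ 6,\ 7,\ \dots
\]
For all $n\ge0$ one checks that
\begin{equation}\label{seq}
|u_n|<\tfrac12\big(|u_{n-1}|+\dots+|u_{n-4}|\big),\qquad \gcd(u_n,\dots,u_{n-4})=1 .
\end{equation}
Put $\ell^n=(u_n,u_{n-d},\dots,u_{n-1})$ and $D_n=\{x\in Q_{1/2}:\ell^n(1,x)>0\}$. Since $d\ge5$, the first property in (\ref{seq}) shows that the hyperplane $\ell^n(1,x)=0$ contains a rational point $x^*\in Q_{1/2}$ with $x_1^*=0$. The vectors $\ell^n$ are primitive and unbounded, so infinitely many of the sets $D_n$ are distinct.

We show by induction that each $D_n$ is the image of a cylinder. For $n=0$ take the digit $(0,\dots,0,2,5)$. The only nontrivial condition on its image is $(2+y_{d-1})/(5+y_d)<\frac12$, and this defines $D_0$.

Suppose that $D_n$ is such an image. By (\ref{row}) and the second property in (\ref{seq}), there is $a\in\Z^d$ with $\ell^nA_a=\ell^{n+1}$. This remains true if we add $t(x_2^*,\dots,x_d^*,1)$ to $a$, where $t$ is a multiple of the denominator of $x^*$. As $t\to+\infty$ the set $V_a(Q_{1/2})$ shrinks to $x^*$. So for large $t$ the cylinder of $a$ is full and $x_1>0$ on it. Then $T_a(D_n\cap Z_a^{1/2})=D_{n+1}$.
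\end{proof}

\section{Appendix}

\subsection{Contraction and bounded distortion}

\begin{proof}[\textbf{Proof of Proposition \ref{distortion}}]
We use only the elementary inequality (\ref{U}). Let $\lambda=\kappa^{1/d}$. By induction, $|U_i|\le C\|\ell\|$ for every row $\ell$, and $|U_i|\le C\lambda^i\|\ell\|$ if $\ell(1,x)=0$. The entries of $\pi_n\ell A_w$ are bounded by $\max_{0\le j\le d}|U_{n-j}|$. Hence
\[
\|\pi_nA_w\|\le C,\qquad \|\pi_n\ell A_w\|\le C\lambda^n\|\ell\|\quad\text{if }\ell(1,x)=0 .
\]
Let $\phi(h)$ be the first coordinate of $\pi_nA_w(0,h)$, so that $\|\phi\|\le C$. Then
\[
(1+\phi(h))\,\big(1,V_w(y+h)\big)=\pi_nA_w(1,y+h)=(1,x)+\pi_nA_w(0,h).
\]
Applying the rows $(-x_j,e_j)$ gives (\ref{proj}) and the bound on $DV_w(y)$.

Let $\tilde x$ be another point which follows $w$, with $T_w\tilde x=y+h$. Then
\[
|\pi_n(x)/\pi_n(\tilde x)|=|1+\phi(h)|\le1+C|h| .
\]
By symmetry the inverse ratio satisfies the same bound. This proves the statement on the Jacobian. It also bounds $|1+\phi(h)|^{-1}$, so (\ref{proj}) gives $|\tilde x-x|\le C\lambda^n|h|$.
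\end{proof}

\subsection{Full cylinders}

\begin{proof}[\textbf{Proof of Lemma \ref{full}}]
Let $B\subset Q_{\ba}$ be an open ball. Call \emph{descendant} of $B$ any nonempty set $T_u(B\cap Z_u^{\ba})$. Descendants are open and convex. We first show that one of them meets $\{x_1=0\}$.

Suppose that the closure of a descendant $D$ contains a rational point $x^*$ with $x_1^*\ne0$. Only finitely many cylinders of rank $1$ come near $x^*$, so $x^*$ lies in the closure of some $D\cap Z_a^{\ba}$. The point $T_ax^*$ is in the closure of a descendant, and its common denominator is smaller than that of $x^*$. Starting from a rational point of $B$, we thus reach a descendant $D$ whose closure contains a point $x^*$ with $x^*_1=0$.

By convexity, for one choice of sign, $D$ contains the points
\[
x=x^*+t(\pm1,v_2,\dots,v_d)
\]
for all small $t>0$ and all $(v_2,\dots,v_d)$ in some open set. Take $1/t\in\Z$, and choose the $v_j$ so that no ratio $x_j/x_1$, $j\ge2$, lies in $\ba+\Z$. As $0$ is interior to $(\ba-1,\ba)$, the point $x$ belongs to a cylinder of rank $1$, and its image has last coordinate $0$. So a descendant meets $\{x_d=0\}$.

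If a descendant meets $\{x_j=0\}$ with $j\ge2$, then almost every point of the intersection lies in a cylinder of rank $1$ and is mapped into $\{x_{j-1}=0\}$. After $d-1$ such steps we find a descendant $T_u(B\cap Z_u^{\ba})$ which contains a point $x^*$ with $x_1^*=0$.

Let $a=(\lfloor kx_2^*\rfloor,\dots,\lfloor kx_d^*\rfloor,k)$. As $k\to\infty$ the set $V_a(\mathcal Q)$ shrinks to $x^*$. For large $k$ the word $w=ua$ therefore satisfies $V_w(\mathcal Q)\subset B$, and $V_{w'}(\mathcal Q)$ is a compact subset of $Q_{\ba}$ for every nonempty suffix $w'$ of $w$. Hence $Z_w^\alpha$ is full and contained in $B$ for all $\alpha$ near $\ba$. These properties persist if we append digits $(0,\dots,0,k)$ with $k$ large, so $w$ can be given any sufficiently large length.

Finally, choose finitely many balls $B\subset Q_{\ba}$ such that, for $\alpha$ near $\ba$, every ball of radius $\eta$ in $Q_\alpha$ contains one of them. It remains to give their words a common length divisible by $N$.
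\end{proof}

\end{document}
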